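\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newenvironment{claimproof}{\par\noindent\emph{Proof of Claim.}\ }{\quad$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
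\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}

\title{On foliations of arbitrary rank on toroidal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that a log canonical foliation of any rank on a toroidal variety has a log canonical tangency divisor with general logarithmic vector fields. This answers a question of Spicer and Tasin. We then deduce the descending chain condition for volumes, effective birationality, and boundedness for log canonical foliated pairs of any rank on toric, spherical, and log homogeneous varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the minimal model program has now been carried over to foliations, both in low dimension (for example, see \cite{Spi20,CS21}) and in the algebraically integrable case (\cite{CHLX,C7}). Far less is known about boundedness. A central problem there is the following question of Pereira (see \cite[Section 3]{Cas21}, \cite{HL21}, and \cite[Question 1.2]{ST26}).

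\begin{question}\label{q_dcc}
Fix $n$, $r$, and a set $I\subseteq[0,1]$ satisfying the descending chain condition (DCC). Consider log canonical foliated pairs $(\cF,\Delta)$ of rank $r$ on projective varieties of dimension $n$, with coefficients in $I$ and with $K_\cF+\Delta$ nef and big. Do the numbers $(K_\cF+\Delta)^n$ satisfy the DCC?
\end{question}

For ordinary pairs this is a theorem of Hacon, McKernan, and Xu \cite{HMX14}. For foliations it is open even on surfaces, and the companion statement on effective birationality is false in general (\cite{Lu25}). There are positive results for algebraically integrable foliations with bounded leaves (\cite{HJLL}) and for adjoint divisors on surfaces (\cite{SS23}).

In \cite[Theorem 1.1]{ST26}, C. Spicer and L. Tasin found a way to pass from foliations to ordinary pairs. They showed that, on a toroidal variety, the tangency divisor of a log canonical foliation \emph{of rank one} with general logarithmic vector fields is log canonical. This answers Question~\ref{q_dcc} for $r=1$ and $I=\{1\}$ on log homogeneous varieties. Their proof relies on the description of log canonical vector fields by their linear parts (\cite{MP13}), which has no evident analog in higher rank, and they ask the following at the end of their introduction.

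\begin{question}[Spicer--Tasin]\label{q_st}
Does \cite[Theorem 1.1]{ST26} hold for foliations of higher rank?
\end{question}

We show that the answer is yes. We also allow real boundaries, and we only need a toroidal model dominating the given variety.

\begin{theorem}[{cf. Theorem~\ref{main}}]\label{intro_main}
Let $\pi\colon Y\to X$ be a birational morphism of normal projective varieties, and let $(Y,B)$ be a log canonical pair with $B$ reduced. Suppose that $\cT_Y(-\log B)\otimes\pi^*\cO_X(D)$ is locally free and globally generated for a Cartier divisor $D$ on $X$. Then for any log canonical foliated pair $(\cF,\Delta)$ of corank $q$ on $X$, there is a reduced divisor $\Gamma$ such that $(X,\Delta+\Gamma)$ is log canonical and
\[K_X+\Gamma\sim K_\cF+qD.\]
\end{theorem}

The setting of \cite{ST26} is $Y=X$. The statement there has $D$ in place of $qD$, which makes no difference when $D=0$ or $q=1$. In general, the tangency divisor with $q$ twisted vector fields carries the twist $qD$. Example~\ref{ex_twist} shows that the factor $q$ cannot be dropped, even in rank one, so we read Question~\ref{q_st} with this normalization. Example~\ref{ex_klt} shows that the conclusion fails on general klt varieties for every Cartier twist.

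On a toric variety, $\Gamma$ is the locus where $\cF$ is tangent to a general toric foliation $\cF_W$. Neither $\cF$ nor $\Delta$ has to be torus invariant.

\begin{corollary}[{$=$ Corollary~\ref{toric}}]
Let $(\cF,\Delta)$ be a log canonical foliated pair of corank $q<\dim X$ on a projective toric variety $X$ with lattice $N$. For a general $q$-dimensional subspace $W\subseteq N\otimes\bC$, the tangency divisor $\Gamma$ of $\cF$ and $\cF_W$ satisfies $K_X+\Gamma\sim K_\cF$, and $(X,\Delta+\Gamma)$ is log canonical.
\end{corollary}

If the logarithmic tangent bundle is only nef, we obtain a generalized pair instead. This gives the following answer to Question~\ref{q_dcc}, for every rank and every DCC set of coefficients, on a class of varieties which includes all projective toric, spherical, abelian, and log homogeneous varieties. Question~\ref{q_dcc} on arbitrary varieties is not settled here.

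\begin{theorem}[{$=$ Theorem~\ref{dcc}}]
Fix $n$ and a DCC set $I\subseteq[0,1]$. Consider log canonical foliated pairs $(\cF,\Delta)$ of any rank on $n$-dimensional varieties with a log nef model (see Definition~\ref{defn_model}), such that $\Delta$ has coefficients in $I$ and $K_\cF+\Delta$ is big. Then we have the following:
\begin{enumerate}
\item The volumes $\on{vol}(K_\cF+\Delta)$ satisfy the DCC.
\item There is a positive integer $m=m(n,I)$ such that $|\lfloor m(K_\cF+\Delta)\rfloor|$ defines a birational map.
\end{enumerate}
\end{theorem}

We also prove boundedness for canonical models of fixed volume (Theorem~\ref{bdd}) and for Fano adjoint foliated structures (Theorem~\ref{fano}). In rank one, such statements were obtained in \cite{ST26}.

The idea of using tangency divisors is due to Spicer and Tasin. The new point is that no local description of the foliation is needed. If $\omega$ is a $q$-form defining $\cF$, then along any divisor $E$ over $X$ the usual and the foliated log discrepancies differ by the order of $\omega$ as a \emph{logarithmic} form (Proposition~\ref{discrepancy}). Logarithmic forms on $Y$ remain logarithmic along $E$, so this order is at least the multiplicity of a general tangency divisor along $E$ (Proposition~\ref{key}). A Bertini theorem for determinants then concludes the proof.

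\section{Preliminaries}

All varieties are irreducible and defined over $\bC$. We follow \cite{KM98} for singularities of pairs. A \emph{model} of a normal projective variety $X$ is a normal projective variety $Z$ with a birational morphism $\mu\colon Z\to X$, and a \emph{divisor over $X$} is a prime divisor $E$ on a model. For an $\bR$-Cartier divisor $M$ on $X$, we write $\ord_EM$ for the coefficient of $E$ in $\mu^*M$. Divisors on $X$ itself count as divisors over $X$.

\subsection{Basics on foliations}

A \emph{foliation} on a normal variety $X$ of dimension $n$ is a saturated subsheaf $\cF\subseteq\cT_X$ which is closed under the Lie bracket. Its \emph{corank} is $q=n-\on{rank}\cF$, and $K_\cF$ is a Weil divisor with $\cO_X(-K_\cF)\cong\det\cF$. On each model $Z$ there is a unique foliation $\cF_Z$ which agrees with $\cF$ at the generic point. For a prime divisor $E\subseteq Z$, we put $\iota(E)=0$ if $E$ is $\cF_Z$-invariant and $\iota(E)=1$ otherwise.

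It costs nothing to work with the adjoint foliated structures of \cite{C7}. In our notation, $\Delta$ stands for the whole boundary term.

\begin{definition}
An \emph{adjoint foliated structure} $\fA=(X,\cF,\Delta,t)$ consists of a foliation $\cF$ on a normal projective variety $X$, an effective $\bR$-divisor $\Delta$, and a number $t\in[0,1]$ such that
\[K_\fA:=tK_\cF+(1-t)K_X+\Delta\]
is $\bR$-Cartier. The \emph{log discrepancy} of a prime divisor $E$ on a model $\mu\colon Z\to X$ is
\[A_\fA(E):=\on{mult}_E\big(tK_{\cF_Z}+(1-t)K_Z-\mu^*K_\fA\big)+t\iota(E)+1-t,\]
where $\mu_*K_{\cF_Z}=K_\cF$ and $\mu_*K_Z=K_X$. For $\ve\in[0,1]$, we say $\fA$ is \emph{$\ve$-lc} if $A_\fA(E)\geq\ve$ for every divisor $E$ over $X$, and \emph{log canonical} if it is $0$-lc.
\end{definition}

When $t=1$, we call $(\cF,\Delta)$ a \emph{foliated pair}, and log canonicity is the usual condition $a(E,\cF,\Delta)\geq-\iota(E)$. It forces the components of $\Delta$ to be non-invariant. When $t=0$, we recover the log discrepancy $A_{X,\Delta}(E)$ of an ordinary pair. We use the same terms for \emph{sub-pairs}, whose boundaries need not be effective and whose underlying varieties need not be projective.

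\begin{lemma}\label{snc}
Let $S$ be a smooth variety and $\Theta=\sum\theta_iS_i$ be an $\bR$-divisor with simple normal crossing (snc) support. If $\ve\in[0,1]$ and $\theta_i\leq1-\ve$ for all $i$, then $(S,\Theta)$ is $\ve$-lc.
\end{lemma}
\begin{proof}
We have $A_{S,\Theta}(E)=A_{S,\sum S_i}(E)+\sum(1-\theta_i)\ord_ES_i$, and the first term is non-negative. If some $\ord_ES_i$ is positive, the sum is at least $\ve$. Otherwise $A_{S,\Theta}(E)=A_{S,0}(E)\geq1$.
\end{proof}

\subsection{Basics on logarithmic tangent sheaves}

For a reduced divisor $B$ on a normal variety $Y$, let $\cT_Y(-\log B)$ be the sheaf of derivations preserving the ideal of $B$. Its dual is the sheaf $\Omega^{[1]}_Y(\log B)$ of reflexive logarithmic $1$-forms.

\begin{definition}\label{defn_model}
Let $X$ be a normal projective variety.
\begin{enumerate}
\item A \emph{log free model} of $X$ is a model $\pi\colon Y\to X$ with a reduced divisor $B$ such that $(Y,B)$ is log canonical and $\cT_Y(-\log B)$ is locally free.
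\item It is a \emph{log nef model} (resp.\ a \emph{log homogeneous model}) if moreover $\cT_Y(-\log B)$ is nef (resp.\ globally generated).
\end{enumerate}
\end{definition}

\begin{example}
Every projective toroidal pair is a log free model of itself. If $X$ is toric with lattice $N$ and toric boundary $B$, then $\cT_X(-\log B)\cong N\otimes\cO_X$, so $(X,B)$ is a log homogeneous model. So is $(X,0)$ for an abelian variety or a flag variety $X$. Every projective spherical variety has a smooth toroidal equivariant model, and this model is log homogeneous (see \cite{Bri07,Tim11}).
\end{example}

\section{Logarithmic orders and discrepancies}

Throughout this section, $X$ is a normal projective variety of dimension $n$, and $\cF$ is a foliation of corank $q$ on $X$.

\subsection{Logarithmic orders}

\begin{definition}
Let $E$ be a prime divisor on a model $Z$, with local equation $s$ at its generic point, and let $\alpha\neq0$ be a rational $p$-form. We define $\ord_E(\alpha)$ (resp.\ $\ell_E(\alpha)$) to be the largest integer $m$ such that $s^{-m}\alpha$ lies in $\Omega^p_Z$ (resp.\ $\Omega_Z^p(\log E)$) at the generic point of $E$. We put $\dv_Z(\alpha)=\sum_E\ord_E(\alpha)E$ and $\ell_E(0)=+\infty$.
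\end{definition}

For a rational function $f$ and rational forms $\alpha$ and $\beta$, we have
\begin{equation}\label{rules}
\begin{gathered}
\ell_E(f\alpha)=\ord_E(f)+\ell_E(\alpha),\qquad
\ell_E(\alpha\wedge\beta)\geq\ell_E(\alpha)+\ell_E(\beta),\\
\ell_E(\alpha+\beta)\geq\min\{\ell_E(\alpha),\ell_E(\beta)\}.
\end{gathered}
\end{equation}
If $\alpha$ has degree $n$, then $\ell_E(\alpha)=\ord_E(\alpha)+1$.

\begin{lemma}\label{extension}
Let $(Y,B)$ be a log free model of $X$ and $E$ be a divisor over $Y$. If $\alpha$ is a section of $\Omega_Y^{[1]}(\log B)$ near the generic point of the center of $E$, then $\ell_E(\alpha)\geq0$.
\end{lemma}
\begin{proof}
Take a log resolution $\nu\colon Z\to Y$ of $(Y,B)$ on which $E$ is a divisor. Let $\widetilde B$ be the largest reduced divisor in the preimage of the non-klt locus of $(Y,B)$. Since $(Y,B)$ is log canonical, $\nu_*\Omega^1_Z(\log\widetilde B)$ is reflexive by \cite[Theorem 1.5]{GKKP}. Hence it equals $\Omega_Y^{[1]}(\log B)$, and $\alpha$ has at most a logarithmic pole along $E$.
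\end{proof}

\begin{notation}\label{forms}
We fix a non-zero rational $n$-form $\Omega$. We also fix $\omega=\alpha_1\wedge\cdots\wedge\alpha_q$, where the $\alpha_i$ form a $\bC(X)$-basis of the rational $1$-forms vanishing on $\cF$. On any model $Z$, the form $\omega$ is a rational section of the determinant of the conormal sheaf of $\cF_Z$, and its divisor is $\dv_Z(\omega)$. Thus we may and will take
\[K_Z=\dv_Z(\Omega),\qquad K_{\cF_Z}=\dv_Z(\Omega)-\dv_Z(\omega).\]
These choices are compatible with pushforward.
\end{notation}

The next lemma restates the classical criterion for invariance in terms of logarithmic poles. Related comparisons of foliated and usual discrepancies are used in corank one in \cite{Spi20,CS21}.

\begin{lemma}\label{invariance}
For any divisor $E$ over $X$, we have $\ell_E(\omega)=\ord_E(\omega)+1-\iota(E)$.
\end{lemma}
\begin{proof}
After multiplying $\omega$ by a rational function, we may assume $\ord_E(\omega)=0$. Near a general point of $E$, the foliation is a subbundle of the tangent bundle and $\omega$ generates the determinant of its conormal bundle. Choose local coordinates $s,x_2,\ldots,x_n$ with $E=\{s=0\}$, and write
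\[\omega=\diff s\wedge\alpha+\beta=\frac{\diff s}{s}\wedge s\alpha+\beta,\]
where $\alpha$ and $\beta$ are regular and do not involve $\diff s$.

The divisor $E$ is invariant if and only if $\diff s$ is conormal to the foliation along $E$. This means that $\diff s\wedge\omega=\diff s\wedge\beta$ vanishes along $E$, that is, $s$ divides $\beta$. So $\ell_E(\omega)=0$ if $E$ is non-invariant. If $E$ is invariant, then $s$ divides $\beta$ but not $\alpha$, and $\ell_E(\omega)=1$.
\end{proof}

\begin{proposition}\label{discrepancy}
For any adjoint foliated structure $\fA=(X,\cF,\Delta,t)$ and any divisor $E$ over $X$, we have
\[A_\fA(E)=\ell_E(\Omega)-t\,\ell_E(\omega)-\ord_EK_\fA.\]
\end{proposition}
\begin{proof}
By Notation~\ref{forms},
\[A_\fA(E)=\big(\ord_E(\Omega)+1\big)-t\big(\ord_E(\omega)+1-\iota(E)\big)-\ord_EK_\fA.\]
Now apply Lemma~\ref{invariance}.
\end{proof}

\subsection{The normal bundle with respect to a log free model}

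\begin{notation}\label{setup}
Let $\pi\colon(Y,B)\to X$ be a log free model and put $\cT=\cT_Y(-\log B)$. The foliation defines a rational section of the Grassmann bundle of rank $q$ quotients of $\cT$. Resolving it, we get a smooth model $\nu\colon Z\to Y$ and a surjection
\[\nu^*\cT\longrightarrow\cQ\]
onto a vector bundle of rank $q$, whose kernel is $\cF$ at the generic point. Write $\mu=\pi\circ\nu$.

Contraction with $\omega$ maps $\bigwedge^q\nu^*\cT$ to the constant sheaf $\bC(X)$. This map is non-zero and factors through $\det\cQ$ at the generic point. As $\bC(X)$ is torsion-free, it factors through an injection $\det\cQ\to\bC(X)$. Its image is $\cO_Z(P)$ for a unique Cartier divisor $P$ on $Z$. We put
\[\delta(E):=\ell_E(\omega)+\ord_EP,\qquad \Gamma_0:=-\mu_*P-\dv_X(\omega).\]
If $Z$ is replaced by a higher smooth model, then $\cQ$ and $P$ are replaced by their pullbacks, while $\delta$ and $\Gamma_0$ do not change. By definition,
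\begin{equation}\label{canonical}
K_\cF=K_X+\Gamma_0+\mu_*P.
\end{equation}
\end{notation}

\begin{proposition}\label{key}
We have the following:
\begin{enumerate}
\item $\delta(E)\geq0$ for every divisor $E$ over $X$.
\item $\Gamma_0$ is a reduced effective divisor, and its components are $\cF$-invariant.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $E$ is a divisor on $Z$. Let $e_1,\ldots,e_n$ be a frame of $\cT^*$ near the generic point of $\nu(E)$. Write $\omega=\sum_{|J|=q}a_Je_J$ with $a_J\in\bC(X)$, where $e_J=\bigwedge_{j\in J}e_j$. The $a_J$ are the values of $\omega$ on the dual frame of $\bigwedge^q\cT$. So they generate $\cO_Z(P)$ at the generic point of $E$, and
\[-\ord_EP=\min_J\ord_E(a_J).\]

For (1), Lemma~\ref{extension} and \eqref{rules} give $\ell_E(e_J)\geq0$. Hence
\[\ell_E(\omega)\geq\min_J\ord_E(a_J)=-\ord_EP.\]

For (2), suppose that $E$ is a divisor on $X$, and therefore on $Y$. The dual frame consists of regular polyvector fields on $Y$, so $\ord_E(a_J)\geq\ord_E(\omega)$ for all $J$. Together with (1) and Lemma~\ref{invariance}, this shows that the integer $\on{mult}_E\Gamma_0=-\ord_EP-\ord_E(\omega)$ satisfies
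\[0\leq\on{mult}_E\Gamma_0\leq\ell_E(\omega)-\ord_E(\omega)=1-\iota(E).\qedhere\]
\end{proof}

\begin{proposition}\label{crepant}
Let $\fA=(X,\cF,\Delta,t)$ be an adjoint foliated structure, and define $\Theta$ on $Z$ by
\[K_Z+\Theta+tP=\mu^*K_\fA.\]
Then $\mu_*\Theta=\Delta+t\Gamma_0$, and for every divisor $E$ over $Z$,
\[A_{Z,\Theta}(E)=A_\fA(E)+t\,\delta(E)\geq A_\fA(E).\]
\end{proposition}
\begin{proof}
The first assertion follows from \eqref{canonical}. By Proposition~\ref{discrepancy},
\[A_{Z,\Theta}(E)=\ell_E(\Omega)-\ord_EK_\fA+t\ord_EP=A_\fA(E)+t\,\ell_E(\omega)+t\ord_EP.\]
The inequality is Proposition~\ref{key}(1).
\end{proof}

\begin{remark}\label{choice}
On a higher smooth model, $(Z,\Theta)$ is replaced by its crepant pullback. So we may and will assume that $\on{Exc}(\mu)$ is a divisor and that $\on{Supp}\Theta\cup\on{Exc}(\mu)$ is snc.
\end{remark}

\section{Tangency divisors}

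\subsection{A Bertini theorem for determinants}

The degeneracy divisor of $q$ general sections of a globally generated bundle of rank $q$ may be singular. Its singularities are those of the generic determinant, and they are well understood. We include a proof of the statement we need.

\begin{lemma}\label{bertini}
Let $\ve\in[0,1]$ and $0\leq t\leq1-\ve$. Let $Z$ be a smooth projective variety, and let $\Theta$ be an $\bR$-divisor with snc support and coefficients at most $1-\ve$. Let $V$ be a finite-dimensional vector space with a surjection $V\otimes\cO_Z\to\mathcal{E}$ onto a vector bundle of rank $q$.

Then for general $v=(v_1,\ldots,v_q)\in V^q$, the section $v_1\wedge\cdots\wedge v_q$ of $\det\mathcal{E}$ is non-zero, and its divisor $H_v$ makes $(Z,\Theta+tH_v)$ an $\ve$-lc sub-pair.
\end{lemma}
\begin{proof}
Let $M_k$ be the space of $k\times k$ matrices and $G_k=\{\det=0\}\subseteq M_k$.

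\begin{claim}
Let $S$ be a smooth variety, and let $\Theta_S$ have snc support and coefficients at most $1-\ve$. Then $(S\times M_k,\Theta_S+tG_k)$ is $\ve$-lc, where pullbacks by the projections are understood.
\end{claim}
\begin{claimproof}
We use induction on $k$. The case $k=0$ is Lemma~\ref{snc}. For $k\geq1$, blow up $S\times\{0\}$. Up to permuting rows and columns, each standard chart is $S\times\bA^{2k-1}\times M_{k-1}$, mapping to $M_k$ by
\[(s,b,c,M')\longmapsto s\begin{pmatrix}1&b\\ c&cb+M'\end{pmatrix}.\]
Here $b$ is a row and $c$ is a column of length $k-1$. The determinant pulls back to $s^k\det M'$, and the Jacobian is $\pm s^{k^2-1}$. So the crepant boundary on this chart is
\[\Theta_S+(1-k^2+tk)\{s=0\}+tG_{k-1}.\]
Since $1-k^2+tk\leq t\leq1-\ve$, the induction hypothesis applies with $S\times\bA^{2k-1}$ in place of $S$.
\end{claimproof}

Let $\cH\subseteq Z\times V^q$ be the divisor of the universal section $v_1\wedge\cdots\wedge v_q$. Over a small open set $U\subseteq Z$, the bundle $\mathcal{E}$ and the kernel of $V\otimes\cO_Z\to\mathcal{E}$ are trivial, and the surjection splits. This gives an isomorphism $U\times V^q\cong U\times\bA^m\times M_q$ over $U$ which carries $\cH$ to the pullback of $G_q$. By the claim, $(Z\times V^q,\Theta+t\cH)$ is $\ve$-lc.

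Take a log resolution $\mathcal{Z}\to Z\times V^q$ of this sub-pair. Its crepant boundary $\Xi$ has coefficients at most $1-\ve$, and the union of $\on{Supp}\Xi$ with the exceptional locus is an snc divisor. By generic smoothness, $\mathcal{Z}$ and all strata of this divisor are smooth over a dense open subset of $V^q$.

For general $v$, the fiber $\mathcal{Z}_v\to Z$ is therefore birational, and $\Xi|_{\mathcal{Z}_v}$ has snc support and coefficients at most $1-\ve$. By adjunction, $\Xi|_{\mathcal{Z}_v}$ is the crepant boundary of $(Z,\Theta+tH_v)$. We conclude by Lemma~\ref{snc}.
\end{proof}

\subsection{The main theorem}

Let $D$ be a Cartier divisor on $X$. We view $\cO_X(D)$ as a subsheaf of $\bC(X)$, so that sections of $\cT_X\otimes\cO_X(D)$ are rational vector fields.

\begin{definition}
Let $v=(v_1,\ldots,v_q)$ be sections of $\cT_X\otimes\cO_X(D)$ such that $g_v:=\omega(v_1,\ldots,v_q)\in\bC(X)$ is non-zero. The \emph{tangency divisor} is
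\[\on{Tang}(\cF,v):=\dv_X(g_v)-\dv_X(\omega)+qD.\]
It is the divisor of the determinant of $\cO_X(-D)^{\oplus q}\to\cT_X/\cF$, and in particular it is effective.
\end{definition}

\begin{theorem}\label{main}
Let $\pi\colon(Y,B)\to X$ be a log free model and $D$ be a Cartier divisor on $X$. Suppose that $\cT_Y(-\log B)\otimes\pi^*\cO_X(D)$ is generated by a space $V$ of global sections. Let $\fA=(X,\cF,\Delta,t)$ be an $\ve$-lc adjoint foliated structure, where $\cF$ has corank $q$ and $t\leq1-\ve$. Then for general $v\in V^q$, the divisor $\Gamma=\on{Tang}(\cF,v)$ is defined and has the following properties:
\begin{enumerate}
\item $K_X+\Gamma\sim K_\cF+qD$, and hence $K_X+\Delta+t\Gamma\sim_\bR K_\fA+tqD$.
\item $(X,\Delta+t\Gamma)$ is $\ve$-lc.
\item If $t=1$, then $\Gamma$ is reduced and has no common component with $\Delta$.
\end{enumerate}
Moreover, for each fixed divisor $E$ over $X$ and general $v$, we have
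\[A_{X,\Delta+t\Gamma}(E)=A_\fA(E)+t\,\delta(E)\geq A_\fA(E).\]
\end{theorem}

Theorem~\ref{intro_main} is the case $t=1$ and $\ve=0$.

\begin{proof}
Elements of $V$ give sections of $\cT_X\otimes\cO_X(D)$, since this sheaf is reflexive. Take $Z$, $\cQ$, $P$, and $\Theta$ as in Notation~\ref{setup}, Proposition~\ref{crepant}, and Remark~\ref{choice}. By Proposition~\ref{crepant}, the coefficients of $\Theta$ are at most $1-\ve$.

The bundle $\mathcal{E}=\cQ\otimes\mu^*\cO_X(D)$ is generated by $V$. Contraction with $\omega$ identifies $\det\mathcal{E}$ with $\cO_Z(P+q\mu^*D)$ and sends $v_1\wedge\cdots\wedge v_q$ to $g_v$. By Lemma~\ref{bertini}, for general $v$ we have $g_v\neq0$ and $(Z,\Theta+tH_v)$ is $\ve$-lc, where
\[H_v=\dv_Z(g_v)+P+q\mu^*D.\]
Pushing forward gives $\Gamma=\Gamma_0+\mu_*H_v$.

For (1), the definition of $\Gamma$ gives $K_X+\Gamma=K_\cF+qD+\dv_X(g_v)$. Thus
\[K_X+\Delta+t\Gamma=K_\fA+tqD+t\dv_X(g_v).\]

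For (2), this divisor is $\bR$-Cartier, and
\[\mu^*(K_X+\Delta+t\Gamma)=K_Z+\Theta+t\big(P+q\mu^*D+\dv_Z(g_v)\big)=K_Z+\Theta+tH_v.\]
So $(X,\Delta+t\Gamma)$ has the same log discrepancies as $(Z,\Theta+tH_v)$, and it is $\ve$-lc.

For (3), $\Gamma$ is an effective integral divisor, $\Delta$ is effective, and the coefficients of $\Delta+\Gamma$ are at most $1$ by (2).

Finally, $\mathcal{E}$ is generated by $V$, so a general $H_v$ does not contain the center of $E$ on $Z$. Then $A_{X,\Delta+t\Gamma}(E)=A_{Z,\Theta}(E)$, and Proposition~\ref{crepant} applies.
\end{proof}

\begin{remark}
The Lie bracket was never used. Hence Theorem~\ref{main} and the results of Section~\ref{sec_volume} hold for arbitrary saturated subsheaves of $\cT_X$.
\end{remark}

\subsection{Toric varieties}

Let $X$ be the projective toric variety of a fan $\Sigma$ in $N\otimes\bR$, and let $D_\rho$ be the divisor of a ray $\rho\in\Sigma(1)$. We use the following facts from \cite[Section 3]{CC23}. Torus invariant foliations on $X$ correspond to complex subspaces $W\subseteq N\otimes\bC$, and we denote them by $\cF_W$. The divisor $D_\rho$ is $\cF_W$-invariant exactly when $\rho\nsubseteq W$. In that case, the invariant vector fields given by a basis of $W$ generate $\cF_W$ on the affine chart of $\rho$.

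\begin{corollary}\label{toric}
Let $(\cF,\Delta)$ be a log canonical foliated pair of corank $q<\dim X$ on $X$. For a general $q$-dimensional subspace $W\subseteq N\otimes\bC$, let $\Gamma$ be the divisor of the determinant of $\cF_W\to\cT_X/\cF$. Then $K_X+\Gamma\sim K_\cF$, and $(X,\Delta+\Gamma)$ is log canonical.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} with $Y=X$, $B=\sum D_\rho$, $D=0$, $t=1$, and $V=N\otimes\bC$. The span $W$ of a general $v\in V^q$ is a general proper subspace, so it contains none of the finitely many rays of $\Sigma$. Hence $v_1,\ldots,v_q$ is a frame of $\cF_W$ in codimension one, and $\Gamma=\on{Tang}(\cF,v)$.
\end{proof}

\begin{example}
Suppose that $\cF=\cF_U$ is itself toric. We can choose $\omega$ to be torus invariant. It then has constant coefficients in the invariant logarithmic frame, so $P=0$ and $\ell_E(\omega)=0$ for every toric divisor $E$ over $X$. By Lemma~\ref{invariance},
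\[\Gamma=\Gamma_0=\sum_{\rho\nsubseteq U}D_\rho,\]
and $\delta(E)=0$ for all toric $E$. Thus the last inequality of Theorem~\ref{main} is sharp.
\end{example}

\section{Volumes and boundedness}\label{sec_volume}

\subsection{The DCC and effective birationality}

We recall two results on generalized pairs, in the special case that we need.

\begin{theorem}[{\cite[Theorem 1.3]{Bir21b} and \cite[Theorem 1.3]{BZ16}}]\label{generalized}
Fix $n$ and a DCC set $J\subseteq[0,1]$. Consider smooth projective varieties $Z$ of dimension $n$, divisors $C$ with snc support and coefficients in $J$, and nef Cartier divisors $P$ such that $K_Z+C+P$ is big. Then the volumes $\on{vol}(K_Z+C+P)$ satisfy the DCC. Moreover, there is a positive integer $m=m(n,J)$ such that $|\lfloor m(K_Z+C+P)\rfloor|$ defines a birational map.
\end{theorem}

\begin{theorem}\label{dcc}
Fix $n$ and a DCC set $I\subseteq[0,1]$. Consider log canonical foliated pairs $(\cF,\Delta)$ of any rank on $n$-dimensional varieties $X$ with a log nef model, such that $\Delta$ has coefficients in $I$ and $K_\cF+\Delta$ is big. Then we have the following:
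\begin{enumerate}
\item The volumes $\on{vol}(K_\cF+\Delta)$ satisfy the DCC. In particular, they have a positive lower bound.
\item There is a positive integer $m=m(n,I)$ such that $|\lfloor m(K_\cF+\Delta)\rfloor|$ defines a birational map.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Notation~\ref{setup}, Proposition~\ref{crepant}, and Remark~\ref{choice} to a log nef model, with $t=1$. The bundle $\cQ$ is a quotient of the nef bundle $\nu^*\cT$. Since $\cO_Z(P)\cong\det\cQ$, the Cartier divisor $P$ is nef.

Put $C=\mu_*^{-1}(\Delta+\Gamma_0)+\on{Exc}(\mu)$, which has snc support. The components of $\Delta$ are non-invariant, while $\Gamma_0$ is reduced and invariant by Proposition~\ref{key}(2). So $C$ has coefficients in $J=I\cup\{1\}$. By Proposition~\ref{crepant}, $\Theta$ has coefficients at most $1$ and $\mu_*\Theta=\Delta+\Gamma_0$. Hence $C-\Theta$ is effective and $\mu$-exceptional, and
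\[K_Z+C+P=\mu^*(K_\cF+\Delta)+(C-\Theta).\]
It follows that for every positive integer $m$,
\[H^0\big(Z,\lfloor m(K_Z+C+P)\rfloor\big)=H^0\big(X,\lfloor m(K_\cF+\Delta)\rfloor\big)\]
as subspaces of $\bC(X)$. Both assertions now follow from Theorem~\ref{generalized}.
\end{proof}

\begin{remark}
If $X$ has a log homogeneous model, generalized pairs are not needed. Theorem~\ref{main} gives a log canonical pair $(X,\Delta+\Gamma)$ with coefficients in $I\cup\{1\}$ and $K_X+\Gamma\sim K_\cF$, and one applies \cite[Theorem 1.3]{HMX14} to it.
\end{remark}

\subsection{Canonical models}

\begin{theorem}\label{bdd}
Fix $n$, a rational number $d>0$, and a DCC set $I\subseteq[0,1]\cap\bQ$. There is a constant $c=c(n,d,I)$ with the following property. Let $(\cF,\Delta)$ be a log canonical foliated pair with coefficients in $I$ on an $n$-dimensional variety $X$ with a log homogeneous model. If $K_\cF+\Delta$ is ample and $(K_\cF+\Delta)^n=d$, then $X$ has a very ample divisor $L$ such that
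\[L^n\leq c,\qquad L^{n-1}\cdot\Delta_{\mathrm{red}}\leq c,\qquad |L^{n-1}\cdot K_\cF|\leq c.\]
\end{theorem}
\begin{proof}
Take $\Gamma$ from Theorem~\ref{main} with $D=0$ and $t=1$. The pair $(X,\Delta+\Gamma)$ is log canonical with coefficients in $I\cup\{1\}$, and $K_X+\Delta+\Gamma$ is ample of volume $d$. Such pairs form a bounded family by \cite[Theorem 1.1]{HMX18}. Hence there is a very ample divisor $L$ for which $L^n$ and $L^{n-1}\cdot(\Delta_{\mathrm{red}}+\Gamma)$ are bounded.

A general curve section of $(X,L)$ is a smooth curve in the smooth locus of $X$. It has bounded degree, and so bounded genus. By adjunction, $|L^{n-1}\cdot K_X|$ is bounded. We conclude because $K_\cF\sim K_X+\Gamma$.
\end{proof}

\subsection{Fano adjoint foliated structures}

In the next statement, only the adjoint structure is assumed to have mild singularities. The foliation itself need not be log canonical.

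\begin{theorem}\label{fano}
Fix $n$ and $\ve\in(0,1]$. Let $\fA=(X,\cF,\Delta,t)$ be an $\ve$-lc adjoint foliated structure such that $t\leq1-\ve$ and $-K_\fA$ is nef and big. Suppose that $X$ has dimension $n$ and has a log homogeneous model. Then $X$ is of Fano type and belongs to a bounded family depending only on $n$ and $\ve$.
\end{theorem}
\begin{proof}
By Theorem~\ref{main} with $D=0$, the pair $(X,\Delta+t\Gamma)$ is $\ve$-lc, and $-(K_X+\Delta+t\Gamma)\sim_\bR-K_\fA$ is nef and big. Thus $X$ is of Fano type. The $n$-dimensional varieties carrying such a pair are bounded by \cite[Theorem 1.1]{Bir21a}.
\end{proof}

\appendix
\section{Two examples}

In both examples, $S$ is a normal projective surface, $X=S\times\bP^1$, and $\cF$ is the rank one foliation induced by the projection $p\colon X\to S$. The divisor $K_\cF$ is the pullback of $K_{\bP^1}$, so it is Cartier.

This foliation is log canonical. Indeed, given a divisor $E$ over $X$, choose an affine coordinate $z$ on $\bP^1$ which is regular at the generic point of the center of $E$. Take $\omega$ to be a rational $2$-form on $S$ and $\Omega=\omega\wedge\diff z$. Then $\ord_EK_\cF=0$. By Proposition~\ref{discrepancy} and \eqref{rules}, the log discrepancy of $E$ is at least $\ell_E(\diff z)\geq0$.

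\begin{example}[The twist $qD$ cannot be replaced by $D$]\label{ex_twist}
Let $A$ be an abelian threefold with a symmetric principal polarization $L$. The even sections of $4L$ have no base point, so a general one defines a smooth connected surface $\widetilde S$ which avoids the $2$-torsion points. Let $S=\widetilde S/\{\pm1\}$, and let $\eta$ be the non-trivial $2$-torsion class of the \'etale double cover $\widetilde S\to S$.

The holomorphic $1$-forms of $A$ are anti-invariant and generate $\Omega^1_{\widetilde S}$. Hence $\cT_S(K_S+\eta)\cong\Omega^1_S(\eta)$ is globally generated. Next, $K_{\widetilde S}\sim4L|_{\widetilde S}$ is very ample. So for each $x\in\widetilde S$ there is a $2$-form vanishing at $-x$ but not at $x$, and its anti-invariant part does not vanish at $x$. Hence $\cO_S(K_S+\eta)$ is globally generated.

Therefore $\cT_X\otimes\cO_X(D)$ is globally generated for $D=p^*(K_S+\eta)$, and the hypotheses of Theorem~\ref{intro_main} hold with $Y=X$, $B=0$, and $q=2$. However, $K_\cF+D-K_X\sim p^*\eta$ is not linearly equivalent to an effective divisor.
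\end{example}

\begin{example}[Klt singularities are not enough]\label{ex_klt}
Let $S$ be a klt surface with a point $x$ whose minimal resolution has a central $(-3)$-curve and three branches of determinants $2$, $3$, and $3$. Then $K_S$ is not Cartier at $x$.

Suppose that $\Gamma$ is a reduced divisor such that $(X,\Gamma)$ is log canonical and $K_X+\Gamma\sim K_\cF+D$ for some Cartier divisor $D$. Restricting to a general fiber $S\times\{z\}$, we get a reduced curve $C$ such that $(S,C)$ is log canonical and $K_S+C$ is Cartier. Thus $x\in C$. But by \cite[Theorem 4.15]{KM98}, at a point of the reduced boundary of a log canonical surface pair, the resolution graph is a chain or a fork with two branches consisting of single $(-2)$-curves. This is a contradiction.
\end{example}

\end{document}
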